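\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal H\"older exponent for Ma\~n\'e projections of global attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal order of the H\"older exponent in the Ma\~n\'e projection theorem for attractors of abstract semilinear parabolic equations. Under the assumptions with which Eden, Kalantarov and Zelik excluded log-Lipschitz projections, we construct a $C^\infty$ nonlinearity such that, for every $N$, no projection of the attractor of rank $N$ has an inverse with H\"older exponent above $1-1/(\kappa N\lambda_{\kappa N})$. Here $\lambda_n$ are the eigenvalues of the linear part and $\kappa$ is a constant. Conversely, for every $C^\infty$ nonlinearity and large $N$, all exponents below $1-16h/(N\lambda_{[N/8]})$ are attained, where $h$ is the topological entropy. For finitely smooth nonlinearities, we show that the classical rate $1-C/N$ cannot be improved.
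\end{abstract}

\maketitle

\section*{Introduction}

The global attractor of a dissipative PDE in a bounded domain typically has finite fractal dimension. By Ma\~n\'e's theorem \cite{M}, a generic projector of sufficiently large finite rank is then one-to-one on it, so the limit dynamics can be described by finitely many variables. How useful this description is depends on the modulus of continuity of the inverse of the projector, see \cite{Rob,Z14,Z23}.

We study this modulus for the equation
\begin{equation}\label{eq}
\partial_tu+Au=F(u)
\end{equation}
in an infinite-dimensional real Hilbert space $H$. The operator $A$ is positive and self-adjoint with compact inverse. Its eigenvalues are $\lambda_1\le\lambda_2\le\cdots$ and its orthonormal eigenvectors are $e_1,e_2,\dots$. The map $F:H\to H$ is always assumed to be bounded and to satisfy $\|F(u)-F(v)\|\le L\|u-v\|$. The solution semigroup $S(t)$ then has a compact global attractor $\A$, which is the union of all bounded complete trajectories and has finite fractal dimension $\dim_f\A$, see \cite{T,Z14}. Let $\alpha_N(\A)$ be the supremum of those $\alpha\in(0,1]$ for which some orthoprojector $P$ of rank $N$ satisfies
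\begin{equation}\label{mane}
\|u-v\|\le C\|Pu-Pv\|^\alpha,\qquad u,v\in\A,
\end{equation}
with $\alpha_N(\A)=0$ if there are none.

Foias and Olson \cite{FO} proved that $\alpha_N(\A)>0$ for large $N$. The theorem of Hunt and Kaloshin \cite{HK}, in the form refined by Pinto de Moura and Robinson \cite{PR}, gives
\begin{equation}\label{HK}
1-\alpha_N(\A)\le\frac{2\dim_f\A}{N}
\end{equation}
when $\lambda_n$ grows at least like a power of $n$. Much more is true if
\[
L_0:=\sup_n(\lambda_{n+1}-\lambda_n)
\]
exceeds $2L$. In that case there is an inertial manifold, and \eqref{mane} holds with $\alpha=1$ for some $N$, see \cite{Z14}.

In the opposite direction, Eden, Kalantarov and Zelik \cite[Theorem 0.1]{EKZ} showed that if
\begin{equation}\label{hyp}
L_0<\infty,\qquad L>\max\{L_0/2,\lambda_2\},
\end{equation}
then, for a suitable $C^\infty$ nonlinearity, $\A$ lies in no finite-dimensional log-Lipschitz manifold. Kostianko and Zelik \cite{KZ} later excluded Lipschitz embeddings for a system of reaction-diffusion-advection equations. To our knowledge, \cite{EKZ} remains the strongest negative result for \eqref{eq}. The obstruction found there consists of $2^{\sqrt n}$ points at the scale $e^{-cn^2}$. It is therefore weaker than any power of the scale, and it leaves open whether one fixed dimension $N$ always admits every exponent $\alpha<1$.

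Our main result shows that it does not, even if nonlinear and local embeddings are allowed. We consider maps $\Phi$ into $\R^N$ such that
\begin{equation}\label{biH}
|\Phi(u)-\Phi(v)|\le C\|u-v\|^\beta,\qquad \|u-v\|\le C|\Phi(u)-\Phi(v)|^\alpha,
\end{equation}
where $\alpha,\beta\in(0,1]$.

\begin{theorem}\label{main}
Let \eqref{hyp} hold. Then there are $F\in C^\infty(H,H)$ with Lipschitz constant less than $L$, a point $u_*\in\A$ and an integer $\kappa$ with the following property. For every $N$, if a map $\Phi$ from a neighbourhood of $u_*$ in $\A$ to $\R^N$ satisfies \eqref{biH}, then
\[
1-\alpha\beta\ge\frac1{\kappa N\lambda_{\kappa N}}.
\]
In particular, $1-\alpha_N(\A)\ge1/(\kappa N\lambda_{\kappa N})$ for all $N$.
\end{theorem}

A chart of a log-Lipschitz manifold satisfies \eqref{biH} for all $\alpha,\beta<1$, so this contains the main theorem of \cite{EKZ}. The rate in Theorem \ref{main} differs from the one in \eqref{HK}. It turns out that it is \eqref{HK} which can be improved.

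\begin{theorem}\label{upper}
Let $F\in C^\infty(H,H)$, with no restriction on the spectral gaps of $A$. Let $h\le L\dim_f\A$ be the topological entropy of $S(1)$ on $\A$. If $N\ge8$ and $\lambda_{[N/8]}\ge4L$, then
\[
1-\alpha_N(\A)\le\frac{16\,h}{N\lambda_{[N/8]}}.
\]
Moreover, for every $\alpha\in(0,1)$ such that $1-\alpha$ exceeds the right-hand side, the projectors satisfying \eqref{mane} are dense among the orthoprojectors of rank $N$.
\end{theorem}

Thus, if $\lambda_{2n}\le C\lambda_n$, the worst case for smooth nonlinearities is
\[
1-\alpha_N(\A)\asymp\frac1{N\lambda_N}.
\]
For instance, the order is $N^{-2}$ when $\lambda_n\asymp n$. For an arbitrary spectrum satisfying \eqref{hyp}, the two theorems determine up to a constant factor the rank needed to reach a given exponent (Corollary \ref{rank}). Theorem \ref{upper} also shows that no example with zero entropy could prove Theorem \ref{main}, and that $\lambda_2$ in \eqref{hyp} cannot in general be replaced by $\lambda_1$ (Corollary \ref{range}).

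Infinite smoothness is essential in Theorem \ref{upper}. In each class $C^k$ the rate $1/N$ does occur.

\begin{theorem}\label{finite}
Let \eqref{hyp} hold. There is $c>0$ such that, for every integer $k\ge1$, the conclusion of Theorem \ref{main} holds for some $F\in C^k(H,H)$ with Lipschitz constant less than $L$, with the estimate
\[
1-\alpha\beta\ge\frac c{kN}.
\]
\end{theorem}

The counterexamples use the exchange of neighbouring Fourier modes from \cite[Section 2]{EKZ}, which in turn comes from counterexamples to Floquet theory \cite{Ku}. In \cite{EKZ} the exchanges are performed periodically. We let a horseshoe select them, which makes it possible to store its symbols in prescribed modes with prescribed amplitudes. The proof of Theorem \ref{upper} combines Yomdin's reparametrization method \cite{Y,G} with the random projections of \cite{HK}.

In Section 1 we study an affine iterated function system whose limit set contains large, almost cubical grids. In Section 2 we embed this set into an attractor and prove Theorem \ref{main}. Section 3 contains the proof of Theorem \ref{finite}. In Section 4 we approximate a smooth attractor by polynomial images of cubes, and in Section 5 we deduce Theorem \ref{upper} and its corollaries. Section 6 lists what remains open.

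\section{An affine model and its grids}

In this section we assume that $L_0<\infty$ and work in the closed span $W$ of $e_3,e_4,\dots$. Consider the following permutations of $\{3,4,\dots\}$:
\[
p_1=p_2=p_6=\mathrm{id},\quad p_3=(3\,4),\quad p_4=(3\,4)(5\,6)\cdots,\quad p_5=(4\,5)(6\,7)\cdots.
\]
By a \emph{model system} we mean six affine maps of $W$,
\begin{equation}\label{ifs}
g_\sigma(w)=M_\sigma w+\sigma be_3,\qquad\sigma=1,\dots,6,\quad b\ne0,
\end{equation}
such that

1) $M_\sigma e_j$ is a nonzero multiple of $e_{p_\sigma(j)}$, and $\|M_\sigma\|\le1/100$;

2) $M_1=M_2=M_6=e^{-\tau A}$ for some $\tau>0$.

\noindent
The sixth map is needed only in Section 3. Put $\theta=e^{-\tau\lambda_3}\le1/100$. Let $\K$ be the set of all limits $\lim_n g_{\sigma_1}\cdots g_{\sigma_n}(0)$. It is mapped into itself by each $g_\sigma$, lies in the ball $\|w\|\le7|b|$, and contains the fixed point $w_*=be_3/(1-\theta)$ of $g_1$. The main result of the section is the following.

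\begin{proposition}\label{grid}
Let $m\in\mathbb N$ and $\Lambda=m\lambda_{m+3}$. There are an integer $K$, a constant $C$ and sets $X_n\subset\K$, $n=K,2K,\dots$, which converge to $w_*$, consist of $2^{mn}$ points, and satisfy
\begin{equation}\label{sep}
C^{-1}e^{-\tau n(\Lambda+2\lambda_3)}\le\|w-w'\|\le Ce^{-\tau n\Lambda},\qquad w\ne w'\in X_n.
\end{equation}
\end{proposition}

\begin{proof}
We first check that the modes can be rearranged at will.

\begin{lemma}\label{perm}
For every permutation $p$ of $\{3,4,\dots\}$ with finite support, there is a finite composition $g_{[p]}$ of $g_3,g_4,g_5$ whose linear part sends each $e_j$ to a nonzero multiple of $e_{p(j)}$.
\end{lemma}

\begin{proof}
Arrange the indices on a line as $\dots,8,6,4,3,5,7,\dots$. Then $p_5p_4$ and $p_4p_5$ are the two unit shifts of the line, and $p_3$ exchanges two neighbours. Conjugating $p_3$ by shifts gives all exchanges of neighbours, and these generate the permutations with finite support.
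\end{proof}

Fix an integer $K\ge2mL_0/\lambda_3$ and set
\[
y_j=K\bigl(\Lambda-(m-j)\lambda_{3+j}\bigr)\ge\lambda_3,\qquad j=1,\dots,m.
\]
Every closed interval of length $L_0$ in $[\lambda_3,\infty)$ contains some $\lambda_i$ with $i\ge3$, so $[y_j,y_j+2mL_0]$ contains at least $m$ of them. Hence we can choose distinct indices $i_1,\dots,i_m\ge3$ with $\lambda_{i_j}\in[y_j,y_j+2mL_0]$. This gives
\begin{equation}\label{equal}
\Lambda\le(m-j)\lambda_{3+j}+\lambda_{i_j}/K\le\Lambda+\lambda_3.
\end{equation}
Let $p$ be a permutation with finite support such that $p(3+j)=i_j$ for $j=1,\dots,m$.

Given digits $\sigma_{j,i}\in\{1,2\}$, where $1\le j\le m$ and $0\le i<n$, we move the point $w_*$ as follows. For $j=1,\dots,m$ in turn, we apply $g_{\sigma_{j,0}}\cdots g_{\sigma_{j,n-1}}$ and then $g_{[(3,\,3+j)]}$. After that we apply $g_{[p]}$, and finally $g_1^{n/K}$. Let $X_n\subset\K$ be the set of end points. Because of the last step, $X_n$ converges to $w_*$.

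Since $M_1=M_2$, none of the linear parts depends on the digits. The $j$th block of digits adds the vector $b\xi_je_3$, where $\xi_j=\sum_i\sigma_{j,i}\theta^i$. This vector is then moved to the mode $3+j$. There it undergoes $n(m-j)$ applications of $e^{-\tau A}$ and a fixed number of maps preserving its direction. Finally it is moved to the mode $i_j$, where it undergoes $n/K$ further applications of $e^{-\tau A}$. The end point therefore equals
\[
w^{(n)}+\sum_{j=1}^mc_j\exp\Bigl(-\tau n\bigl[(m-j)\lambda_{3+j}+\lambda_{i_j}/K\bigr]\Bigr)\,\xi_j\,e_{i_j}.
\]
Here $w^{(n)}$ does not depend on the digits, and $c_j\ne0$ depends neither on the digits nor on $n$. We have $0<\xi_j<3$, and different blocks of digits give values of $\xi_j$ at least $\theta^n=e^{-\tau n\lambda_3}$ apart. Together with \eqref{equal}, this proves \eqref{sep}.
\end{proof}

Such grids obstruct embeddings by the pigeonhole principle.

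\begin{lemma}\label{pigeon}
Let $a,E>0$ and $m\log2\ge2aN$. Suppose that for infinitely many $n$ there is a set $X_n$ of $2^{mn}$ points whose mutual distances lie in $[C^{-1}\eps_ne^{-an},C\eps_n]$, where $\eps_n\ge e^{-En}$. If a map $\Phi$ into $\R^N$ satisfies \eqref{biH} on $\bigcup X_n$, then
\[
1-\alpha\beta\ge\frac a{E+2a}.
\]
\end{lemma}

\begin{proof}
The set $\Phi(X_n)$ lies in a cube of side $C\eps_n^\beta$. Hence two points of $X_n$ have images at distance at most $C\eps_n^\beta2^{-mn/N}\le C\eps_n^\beta e^{-2an}$. As $\beta\le1$, it follows that $\eps_ne^{-an}\le C(\eps_ne^{-2an})^{\alpha\beta}$. Therefore
\[
e^{an}\le C\bigl(\eps_n^{-1}e^{2an}\bigr)^{1-\alpha\beta}\le Ce^{(E+2a)(1-\alpha\beta)n},
\]
and it remains to let $n\to\infty$.
\end{proof}

\section{Absence of almost Lipschitz embeddings}

In this section we realize a model system as the stable part of a horseshoe for \eqref{eq}, and then prove Theorem \ref{main}.

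\begin{proposition}\label{realize}
Let \eqref{hyp} hold. There are a bounded $F\in C^\infty(H,H)$ with Lipschitz constant less than $L$, a model system, and numbers $\rho>0$ and $x_*$, such that $\rho(x_*e_2+\K)\subset\A$.
\end{proposition}

\begin{proof}
Fix $\ell$ and $\delta>0$ such that $\max\{L_0/2,\lambda_2\}<\ell$ and $\ell':=\ell(1+2\delta)<L$. Since $\int_0^1ds/s=\infty$, there is a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on some interval $[0,r_0]$, vanishes on $[1,\infty)$, and satisfies $|s\chi'(s)|\le\delta$. Put $\chi_R(z)=\chi(\|z\|/R)$. For linear operators $B',B''$ of norm at most $\ell$ and any $R>0$, differentiation gives
\begin{equation}\label{glue}
\bigl\|D_z\bigl[B'z+\chi_R(z)(B''-B')z\bigr]\bigr\|\le\ell+2\ell\delta=\ell'.
\end{equation}

\emph{Step 1. Exchange of modes.} This step follows \cite[Proposition 2.1]{EKZ}. Let $Z=\R e_2\oplus W$. For a large $T$, choose smooth functions $a,\varphi$ on $\R$ as follows. The function $a$ takes values in $[0,1]$, is supported in $[1,T-1]$ and equals $1$ on $[2,T-2]$. The function $\varphi$ is supported in $[2,T-2]$ and satisfies $0\le\varphi\le\ell-L_0/2$ and $\int\varphi\,dt=\pi/2$.

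Let $p$ be a product of disjoint transpositions $(j,\,j+1)$ with $j\ge2$. Define an operator $E_p(t)$ on $Z$ which vanishes on the modes fixed by $p$ and acts on each exchanged pair $e_j,e_{j+1}$ by the matrix
\[
a(t)\,\frac{\lambda_{j+1}-\lambda_j}2\begin{pmatrix}-1&0\\0&1\end{pmatrix}+\varphi(t)\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $\|E_p(t)\|\le\ell$, and the symmetric part of $-A+E_p(t)$ is negative. On an exchanged pair, this operator is diagonal for $t\notin[2,T-2]$. For $t\in[2,T-2]$ it is the sum of a scalar and a generator of rotations, and the total angle of rotation is $\pi/2$. So the solution operator of $z'+Az=E_p(t)z$ over $[0,T]$ sends each $e_j$ to a nonzero multiple of $e_{p(j)}$.

\emph{Step 2. A non-autonomous horseshoe in $Z$.} Let $\Pi$ be the orthoprojector onto $\R e_2$. Choose a smooth function $\nu$ on $\R$ such that
\begin{gather*}
0\le\nu\le\lambda_2\ \text{on }[0,T],\qquad\nu=0\ \text{on }[1,T-1],\\
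\lambda_2\le\nu\le\ell\ \text{on }[T,T_1],\qquad\nu=\lambda_2\ \text{near }T\text{ and outside }[0,T_1].
\end{gather*}
The number $T_1>T$ and the values of $\nu$ on $[T,T_1]$ are specified below. The operators
\[
B(t)=\nu(t)\Pi+E_{(2\,3)}(t),\qquad B_\sigma(t)=\nu(t)\Pi+E_{p_\sigma}(t)
\]
have norm at most $\ell$ and coincide for $t\notin[1,T-1]$. The equations $z'+Az=Bz$ and $z'+Az=B_\sigma z$ do not increase the norm on $[0,T]$.

Let $\bar z(t)\in\operatorname{span}\{e_2,e_3\}$ solve the first of these equations with $\bar z(0)=e_2$. It never vanishes, and $\bar z(T)=ce_3$ with $c\ne0$. Put $R=\frac13\min_{[0,T]}\|\bar z\|$ and $R_1=20/r_0$, and define
\begin{multline*}
G(t,z)=\lambda_2\Pi z+\chi_{R_1}(z)\bigl(B(t)-\lambda_2\Pi\bigr)z\\
+\sum_{\sigma=1}^6\chi_R\bigl(z-\sigma\bar z(t)\bigr)\bigl(B_\sigma(t)-B(t)\bigr)\bigl(z-\sigma\bar z(t)\bigr).
\end{multline*}
For $t\in[0,T]$, the six balls of radius $R$ centred at $\sigma\bar z(t)$ are disjoint and lie in the region where $\chi_{R_1}=1$. For other $t$ the sum vanishes. Hence \eqref{glue} gives $\|\partial_zG\|\le\ell'$. Moreover, $\partial_tG$ is bounded, and $G=\lambda_2\Pi z$ unless $0\le t\le T_1$ and $\|z\|\le R_1$.

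Put $r=r_0R$. Since $\ell>\lambda_2$, we can now choose $T_1$ and $\nu|_{[T,T_1]}$ so that
\[
Q:=\exp\int_0^{T_1}(\nu-\lambda_2)\,dt\ \ge\ 1+12/r.
\]
Consider the solution of
\begin{equation}\label{nonaut}
z'+Az=G(t,z),\qquad z(0)=xe_2+w,\quad w\in W,
\end{equation}
where, for some $\sigma$, we have $|x-\sigma|\le r/2$, $Q|x-\sigma|\le7$ and $\|w\|\le r/2$.

In the ball $\|y\|\le r$, the difference $y=z-\sigma\bar z$ obeys $y'+Ay=B_\sigma y$. It therefore stays in this ball on $[0,T]$. For $t\ge T$ and $\|z\|\le20$ the equation is $z'+Az=\nu\Pi z$. Under it, the modulus of the $e_2$-component grows monotonically to $Q|x-\sigma|\le7$, while the $W$-component decays from a norm of at most $7$. So the solution never leaves $\|z\|\le20$. Consequently, for every $\tau\ge T_1$, the solution map over $[0,\tau]$ acts on such data by
\begin{equation}\label{return}
(x,w)\mapsto\bigl(Q(x-\sigma),\ M_\sigma w+\sigma be_3\bigr).
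\end{equation}
Here $b=ce^{-(\tau-T)\lambda_3}$ and $M_\sigma=e^{-(\tau-T)A}U_\sigma$, where $U_\sigma$ is the solution operator of Step 1 for $p_\sigma$, restricted to $W$. For all sufficiently large $\tau$ we obtain a model system \eqref{ifs} with $8|b|\le r/2$.

For any sequence $(\sigma_n)_{n\in\mathbb Z}$ of symbols, put
\begin{equation}\label{orbit}
x_n=\sum_{i\ge0}\sigma_{n+i}Q^{-i},\qquad w_n=\lim_{i\to\infty}g_{\sigma_{n-1}}\cdots g_{\sigma_{n-i}}(0).
\end{equation}
Then $|x_n-\sigma_n|\le6/(Q-1)\le r/2$, $Q(x_n-\sigma_n)=x_{n+1}\in[0,7]$ and $\|w_n\|\le r/2$. So \eqref{orbit} is a complete orbit of \eqref{return}.

\emph{Step 3. Making the system autonomous.} Write $u_j=(u,e_j)$. In the plane $(u_1,u_2)$, take a smooth simple closed curve $\Gamma$ containing the segment $[-1,3]\times\{0\}$. In a thin annulus around $\Gamma$, use the arclength $s$ (modulo the length $|\Gamma|$) and the normal coordinate $q$, $|q|\le q_0$. Normalize them so that $(s,q)=(u_1,u_2)$ for $0\le s\le2$. Let $V$ be a smooth compactly supported planar vector field equal to $\partial_s$ in the annulus. Put
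\[
F_0(u)=\chi_{R_2}(u_1e_1+u_2e_2)\,(\lambda_1u_1e_1+\lambda_2u_2e_2)+\omega V(u_1,u_2),
\]
where $R_2$ is so large that the cut-off equals $1$ on the annulus. Choose $\omega>0$ so small that $\ell'+\omega\sup\|DV\|<L$, that $\omega T_1\le1$, and that $\tau:=|\Gamma|/\omega$ is as large as Step 2 requires. By \eqref{glue}, $\sup\|DF_0\|<L$. Finally, with $u^\perp=u-u_1e_1\in Z$ and $0<\rho\le q_0/(2R_1)$, set
\[
F(u)=F_0(u)+\rho\,G(u_1/\omega,\,u^\perp/\rho)-\lambda_2\Pi u^\perp.
\]
This map is smooth and bounded. It differs from $F_0$ only where $0\le u_1\le\omega T_1$ and $\|u^\perp\|\le q_0/2$. In that region
\[
F(u)=(\lambda_1u_1+\omega)e_1+\rho\,G(u_1/\omega,\,u^\perp/\rho),
\]
so $\|DF\|\le\ell'+\rho\omega^{-1}\sup\|\partial_tG\|$ there. For small $\rho$ we conclude that $\sup\|DF\|<L$.

Over the annulus, equation \eqref{eq} gives $s'=\omega$. During one turn, with $t=s/\omega\in[0,\tau]$, the function
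\[
z=\rho^{-1}\Bigl(qe_2+\sum_{j\ge3}u_je_j\Bigr)
\]
solves the equation in \eqref{nonaut}. The solutions considered in Step 2 have $|q|\le20\rho\le q_0/2$, so they stay over the annulus. Thus every orbit \eqref{orbit} yields a bounded complete trajectory through $\rho(x_0e_2+w_0)$, and this point belongs to $\A$. Taking $\sigma_n=1$ for $n\ge0$ and arbitrary $\sigma_n$ for $n<0$, we obtain the assertion with $x_*=Q/(Q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F$ from Proposition \ref{realize} and put $u_*=\rho(x_*e_2+w_*)$. Fix an integer $\kappa_0\ge\max\{4,\,4\tau\lambda_3/\log2\}$ and, given $N$, let $m=\kappa_0N$. For large $n$, the copies in $\A$ of the sets $X_n$ of Proposition \ref{grid} lie in any prescribed neighbourhood of $u_*$. Lemma \ref{pigeon} with $a=2\tau\lambda_3$ and $E=\tau m\lambda_{m+3}$ gives
\[
1-\alpha\beta\ge\frac{2\lambda_3}{m\lambda_{m+3}+4\lambda_3}\ge\frac{\lambda_3}{m\lambda_{2m}}.
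\]
Any integer $\kappa\ge\kappa_0\max\{2,1/\lambda_3\}$ is therefore suitable.
\end{proof}

\section{The case of finite smoothness}

The factor $\lambda_{\kappa N}$ in Theorem \ref{main} arises because the stored digits decay in high modes while further digits are being written. With finite smoothness, we can collect all the digits in the mode $e_3$ and distribute them among the other modes in a single turn.

\begin{proof}[Proof of Theorem \ref{finite}]
We keep the construction of Section 2. Let $\psi$ be a $C^k$ function on $\R$, supported in $|y-6b|\le|b|/2$, with values in the closed span of $e_4,e_5,\dots$. Add to $F$ the term
\[
\rho\,\zeta(u_1/\omega)\,\vartheta(u_2)\,\psi\bigl(e^{-\lambda_3(\tau-u_1/\omega)}u_3/\rho\bigr).
\]
Here $\zeta\in C_0^\infty(1/\omega,2/\omega)$ is nonnegative with integral $1$, and $\vartheta\in C_0^\infty(-q_0,q_0)$ equals $1$ on $[-q_0/2,q_0/2]$. If $\psi$ is small in $C^1$, the Lipschitz constant remains less than $L$.

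The new term acts at times $t\ge T_1$, and along a trajectory the argument of $\psi$ is then the constant $(z(\tau),e_3)$. Hence the maps $g_\sigma$ in \eqref{return} are replaced by
\[
\tilde g_\sigma(w)=g_\sigma(w)+J\psi\bigl((g_\sigma(w),e_3)\bigr),\qquad J=\int\zeta(t)e^{-(\tau-t)A}\,dt.
\]
The operator $J$ is diagonal with entries in $(0,1]$. If $\sup\|\psi\|\le|b|$, the maps $\tilde g_\sigma$ preserve the ball $\|w\|\le8|b|$, and $\tilde g_\sigma=g_\sigma$ on this ball for $\sigma\le5$. As before, $\rho(x_*e_2+w)\in\A$ whenever $w$ is obtained from $w_*$ by a finite composition of these maps.

We now define $\psi$. Let $(m_n)$ be a sequence taking every positive integer value infinitely often, and put $d_n=n+1+nm_n$. Let $Y_n$ be the set of the $2^{nm_n}$ numbers $y$ given by
\[
ye_3=g_6\,g_1^n\,g_2\,g_{\sigma_1}\cdots g_{\sigma_{nm_n}}(w_*),\qquad\sigma_i\in\{1,2\}.
\]
Thus $y=b(6+\sum_{i\ge1}s_i\theta^i)$, where the sequence $(s_i)$ consists of $n$ ones, a two, the digits $\sigma_i$, and then ones. The sequence of a point of $Y_n$ differs from that of any other point of $\bigcup_lY_l$ in one of the first $d_n$ places. So the open intervals of radius $|b|\theta^{d_n}/4$ about the points $y\in Y_n$, $n\ge1$, are pairwise disjoint.

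Let $v$ be a bijection of $Y_n$ onto the grid
\[
\Bigl\{2^{-n}\sum_{j=1}^{m_n}a_je_{3+j}:\ a_j\in\{0,1,\dots,2^n-1\}\Bigr\}.
\]
With $\eps_n=\theta^{(k+1)d_n}$, set
\[
\psi(\cdot)=c_*\sum_n\eps_n\sum_{y\in Y_n}\chi\Bigl(\frac{4\,|\cdot-\,y|}{|b|\theta^{d_n}}\Bigr)v(y).
\]
The $C^k$-norm of the $n$th term is at most $C_k\sqrt{m_n}\,\theta^{d_n}$, so the series converges in $C^k$. For small $c_*>0$ the function $\psi$ meets all the above requirements.

Fix $N$, put $m=4N$, and consider those $n$ for which $m_n=m$. Replacing $g_6$ by $\tilde g_6$ in the definition of $Y_n$ produces the points $ye_3+c_*\eps_nJv(y)$, $y\in Y_n$. Choose an integer $K\ge\tau\lambda_{m+3}/\log2$ and an index $i>m+3$ with $\lambda_i\ge6K(k+1)m\lambda_3$. Apply $g_{[(3,\,i)]}$ to these points, and then $g_1^t$ with $t=[n/K]$. The resulting sets converge to $w_*$. The difference of two of the resulting points is
\[
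c_0e^{-\tau\lambda_it}(y-y')e_i+\eps_n\sum_{j=1}^mc_je^{-\tau\lambda_{3+j}t}\bigl(v(y)-v(y'),e_{3+j}\bigr)e_{3+j},
\]
with $c_j\ne0$ independent of $n$. Since $d_n\le3mn$, for $n\ge K$ we have $e^{-\tau\lambda_it}\le\eps_n$. Also $e^{-\tau\lambda_{3+j}t}\ge2^{-n}$. The mutual distances therefore lie in $[C^{-1}\eps_n4^{-n},C\eps_n]$. Lemma \ref{pigeon} with $a=\log4$ and $E=12(k+1)N\tau\lambda_3$ completes the proof.
\end{proof}

\section{Polynomial approximation of smooth attractors}

In this section and the next, $F\in C^\infty(H,H)$ and $A$ is arbitrary. We write $I^M=(0,1)^M$ and
\[
\|f\|_s=\max_{1\le j\le s}\sup\|D^jf\|.
\]
We call a linear operator \emph{$(\mu,\eta)$-flat} if it lies within distance $\eta$, in operator norm, of an operator of rank at most $\mu$. Our aim is the following statement.

\begin{proposition}\label{approx}
Let $\lambda_m\ge4L$ and $\gamma>0$. There are $M$ and $s$ such that, for all small $\eta>0$, the attractor lies in the $\eta$-neighbourhood of a union of at most $\eta^{-(4h+\gamma)/\lambda_m}$ sets $q(I^M)$. Here each $q:\R^M\to H$ is a polynomial map of degree less than $s$, and $Dq(\xi)$ is $(2m,\eta)$-flat for all $\xi\in I^M$.
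\end{proposition}

We use three known facts.

(a) The maps $S(t)$ are $C^\infty$ \cite{He}, and $\|DS(t)\|\le e^{Lt}$. The first $s$ derivatives of $F$ are bounded in some neighbourhood of the compact set $\A$. The variational equations and Gronwall's inequality give, by induction on $j$,
\begin{equation}\label{der}
\|D^jS(t)(u)\|\le C_se^{jLt},\qquad1\le j\le s,
\end{equation}
as long as the trajectory of $u$ stays in this neighbourhood.

(b) By the volume contraction estimate \cite[Chapter V]{T}, the product of the $j$ largest singular values of $DS(t)(u)$ is at most $\exp\bigl(t\sum_{i\le j}(L-\lambda_i)\bigr)$. With $j=2m$, the $2m$th singular value is at most $e^{(L-\lambda_m/2)t}$. Hence
\begin{equation}\label{flat}
DS(t)(u)\ \text{is }(2m,e^{-\lambda_mt/4})\text{-flat whenever }\lambda_m\ge4L.
\end{equation}

(c) The Yomdin--Gromov algebraic lemma \cite{G,Bu,BN}: a semialgebraic set $X\subset[-1,1]^D$ of dimension at most $M$ is the union of the images of at most $C$ maps $\phi:I^M\to X$ of class $C^s$ with $\|\phi\|_s\le1$. The constant $C$ depends only on $D,M,s$ and on the number and degrees of the polynomials defining $X$.

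By \emph{subdivision with step $\delta\le1$} we mean covering $I^M$ by at most $(2/\delta)^M$ open subcubes of side $\delta$ and identifying each of them affinely with $I^M$. This multiplies the $j$th derivative of a map by $\delta^j$.

The first lemma reduces the problem to finitely many parameters. Their number $M$ is much larger than $m$, but it does not depend on the accuracy.

\begin{lemma}\label{crude}
For any $\Lambda,\gamma>0$ there is $M$ with the following property. For every $s\ge2$ and all sufficiently large $T$, the attractor lies in the $e^{-\Lambda T}$-neighbourhood of the union of the images of at most $e^{\gamma T}$ maps $\psi:I^M\to H$ with $\|\psi\|_s\le1$.
\end{lemma}

\begin{proof}
Fix $d>\dim_f\A$ and put
\[
t=\frac{\gamma T}{(3L+3)d},\qquad\rho=e^{-(2L+2)t}.
\]
For large $T$, the set $\A$ is covered by at most $e^{\gamma T}$ balls of radius $\rho e^{-(L+1)t}$ with centres in $\A$. Choose an integer $k$, independent of $T$, with $kt\ge2\Lambda T$. Choose $m'$ with $\lambda_{m'}\ge4\max\{L,k\}$, and put $M=2m'k$.

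Let $\bar u$ be one of the centres and let $\bar u_i=S(it/k)\bar u$ for $0\le i\le k$. By \eqref{flat}, $DS(t/k)(\bar u_i)$ lies within $e^{-t}$ of an operator $K_i$ with values in a subspace $V_i$ of dimension $2m'$. For $\|w\|\le\rho$ set
\[
R_i(w)=S(t/k)(\bar u_i+w)-\bar u_{i+1}-K_iw.
\]
The trajectories involved stay within $\rho e^{Lt}$ of $\A$, so \eqref{der} applies for large $T$. It gives
\[
R_i(0)=0,\qquad\|DR_i\|\le e^{-t}+Ce^{2Lt}\rho\le2e^{-t},\qquad\|D^jR_i\|\le Ce^{jLt/k}\quad(j\le s).
\]
For $\xi=(\xi_0,\dots,\xi_{k-1})\in V_0\times\dots\times V_{k-1}\cong\R^M$ with $|\xi|\le\rho/2$, define
\[
f_0(\xi)=0,\qquad f_{i+1}(\xi)=\xi_i+R_i(f_i(\xi)).
\]
By induction and the chain rule, $\|f_i(\xi)\|\le\rho$ and $\|D^jf_i\|\le Ce^{jLit/k}$, with $C$ independent of $T$ and $\bar u$. Let $\psi$ be the map $\bar u_k+f_k$ on the open cube of side $\rho/\sqrt M$ centred at the origin, identified affinely with $I^M$. Then $\|D^j\psi\|\le C(\rho e^{Lt})^j\le1$ for $j\le s$ and large $T$.

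Now let $u$ belong to the ball centred at $\bar u$. Put $w_i=S(it/k)u-\bar u_i$ and $\xi_i=K_iw_i$. Then $\|w_i\|\le\rho e^{-t}$ and $w_{i+1}=\xi_i+R_i(w_i)$. In particular $\|\xi_i\|\le2\rho e^{-t}$, so $\xi$ lies in our cube when $T$ is large. Comparing the two recursions, we get
\[
\|w_k-f_k(\xi)\|\le(2e^{-t})^k\|w_0\|\le e^{-\Lambda T}.
\]
Since $S(t)\A=\A$, the lemma follows.
\end{proof}

The second lemma is Yomdin's estimate \cite{Y} in the form given by Gromov \cite{G}. We include the proof because the target space is infinite-dimensional.

\begin{lemma}\label{yomdin}
Let $M\in\mathbb N$, $\gamma>0$ and $s\ge\max\{2,4ML/\gamma\}$. There are $t_0\in\mathbb N$ and $\eps>0$ such that the following holds for all sufficiently large multiples $T$ of $t_0$. For every $\psi:I^M\to H$ with $\|\psi\|_s\le1$, the set
\[
\{\xi:\operatorname{dist}(\psi(\xi),\A)\le\eps e^{-LT}/2\}
\]
is covered by the images of at most $e^{(h+\gamma)T}$ maps $\phi:I^M\to I^M$ such that $\|D\phi\|\le1$ and $\|S(T)\circ\psi\circ\phi\|_s\le1$.
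\end{lemma}

\begin{proof}
Let $f=S(t_0)$, where $t_0$ is chosen below. For $x\in\A$ put
\[
f_x(w)=\eps^{-1}\bigl(f(x+\eps w)-f(x)\bigr),\qquad\|w\|\le1+\sqrt M.
\]
By \eqref{der}, $\|f_x\|_s\le e^{Lt_0}$ if $\eps=\eps(t_0,s,M)\le1$ is small enough. In the following claim and its proof, constants depend only on $M$ and $s$.

\emph{Claim.} Let $g:I^M\to H$ satisfy $\|g\|_s\le1$, and let its image meet the closed unit ball. Then $\{\xi:\|f_x(g(\xi))\|\le1\}$ is covered by the images of at most $C_1e^{Lt_0M/s}$ maps $\phi:I^M\to I^M$ with $\|D\phi\|\le1$ and $\|f_x\circ g\circ\phi\|_s\le1$.

Indeed, $f_x\circ g$ is defined on $I^M$ and $\|f_x\circ g\|_s\le Ce^{Lt_0}$. Subdivision with step $(Ce^{Lt_0})^{-1/s}$ turns it into at most $Ce^{Lt_0M/s}$ maps $G$ with $\|D^sG\|\le1$. Let $q$ be the Taylor polynomial of degree $s-1$ of such a map $G$ at the centre of the cube. Then $G-q$ and its derivatives up to order $s$ are bounded by a constant. So $\|G(\xi)\|\le1$ implies $\|q(\xi)\|\le C$. The polynomial $q$ takes values in a subspace of bounded dimension. We may therefore apply (c) to the set
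\[
\{(\xi,q(\xi)/C):\ \xi\in I^M,\ \|q(\xi)\|\le C\}.
\]
This gives boundedly many maps $\phi$ with $\|\phi\|_s\le1$ and $\|q\circ\phi\|_s\le C$. Hence $\|G\circ\phi\|_s\le C'$, and one more subdivision proves the claim.

Choose $t_0$ so that $C_1\le e^{\gamma t_0/4}$, and let $T=nt_0$. For $x\in\A$ put
\[
\Xi_x=\{\xi:\|f^i(\psi(\xi))-f^i(x)\|\le\eps\ \text{for }0\le i\le n\}.
\]
We construct by induction on $i$ a family of maps $\phi$, with $\|D\phi\|\le1$, whose images cover $\Xi_x$ and for which
\[
g=\eps^{-1}\bigl(f^i\circ\psi\circ\phi-f^i(x)\bigr)
\]
satisfies $\|g\|_s\le1$. For $i=0$, subdivide with step $\eps$. To pass from $i$ to $i+1$, discard the maps whose images miss $\Xi_x$ and apply the claim to $f_{f^i(x)}\circ g$. After $n$ steps there are at most
\[
(2/\eps)^M\bigl(C_1e^{Lt_0M/s}\bigr)^n\le(2/\eps)^Me^{\gamma T/2}
\]
maps, and they satisfy $\|S(T)\circ\psi\circ\phi\|_s\le\eps\le1$.

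The entropy of $f$ on $\A$ equals $t_0h$. So for large $n$ there is a set of at most $e^{(h+\gamma/4)T}$ points $x\in\A$ such that every orbit of $f$ in $\A$ stays within $\eps/2$ of the orbit of one of them for $0\le i\le n$. As $S(t)$ has Lipschitz constant at most $e^{Lt}$, the corresponding sets $\Xi_x$ cover the set in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Take $M$ from Lemma \ref{crude} with $\Lambda=\lambda_m/4+L+1$. Take $s$ as in Lemma \ref{yomdin} and so large that $s\gamma/M\ge\lambda_m/4+1$. Let $T$ be the least multiple of $t_0$ with $e^{-\lambda_mT/4}\le\eta/2$.

For small $\eta$ we have $e^{-\Lambda T}\le\eps e^{-LT}/2$ and $e^{(L-\Lambda)T}\le\eta/2$. By the two lemmas, $\A=S(T)\A$ lies within $\eta/2$ of the images of at most $e^{(h+2\gamma)T}$ maps $G=S(T)\circ\psi\circ\phi$ with $\|G\|_s\le1$. Since $\|D(\psi\circ\phi)\|\le1$, it follows from \eqref{flat} that $DG$ is $(2m,\eta/2)$-flat at every point.

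Subdivide with step $e^{-\gamma T/M}$, which preserves flatness. Replace each of the resulting maps by its Taylor polynomial of degree $s-1$. The error in the $C^1$-norm is at most $Ce^{-s\gamma T/M}\le\eta/2$. The number of polynomials is at most
\[
2^Me^{(h+3\gamma)T}\le C\eta^{-(4h+12\gamma)/\lambda_m}.
\]
Since $\gamma>0$ was arbitrary, the proposition is proved.
\end{proof}

\section{Projections with the optimal exponent}

In this section we prove Theorem \ref{upper}. We first need a local variant of Yomdin's quantitative Sard theorem, cf.\ \cite{YC}. Its point is that the exponent is the approximate rank $\mu$ rather than the number $M$ of parameters.

\begin{lemma}\label{sard}
Let $q:\R^M\to H$ be a polynomial map of degree less than $s$ such that $Dq(\xi)$ is $(\mu,\eta)$-flat for all $\xi\in I^M$. Then, for $r\ge\eta$, the set $q(I^M)\cap\{\|z\|\le r\}$ can be covered by at most $C(r/\eta)^\mu$ balls of radius $C\eta$, where $C=C(M,s,\mu)$.
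\end{lemma}

\begin{proof}
We may assume that $H=\R^D$, where $D\ge\mu$ depends only on $M,s,\mu$. For $J\subset\{1,\dots,D\}$ with $|J|=\mu$, let $z_J$ denote the corresponding coordinates of $z$. By compactness of the Grassmannian, each $\mu$-dimensional subspace satisfies $|z|\le C|z_J|$ for some $J$, with a uniform constant. Flatness then shows that, for a suitable $C_0$, the sets
\[
\Xi_J=\bigl\{\xi\in I^M:\ |Dq(\xi)v|\le C_0\bigl(|Dq_J(\xi)v|+\eta|v|\bigr)\ \text{for all }v\in\R^M\bigr\}
\]
cover $I^M$. By quantifier elimination, these sets are semialgebraic of bounded complexity.

Cover $[-r,r]^\mu$ by at most $C(r/\eta)^\mu$ cubes $y+[-\eta,\eta]^\mu$. For each $J$ and $y$, apply (c) with one derivative to the set
\[
\bigl\{\bigl(\xi,\,(q_J(\xi)-y)/\eta\bigr):\ \xi\in\Xi_J\bigr\}\cap[-1,1]^{M+\mu}.
\]
We find that $\{\xi\in\Xi_J:q_J(\xi)\in y+[-\eta,\eta]^\mu\}$ is covered by the images of boundedly many maps $\phi:I^M\to\Xi_J$ with $\|D\phi\|\le1$ and $\|D(q_J\circ\phi)\|\le\eta$. By the definition of $\Xi_J$, we have $\|D(q\circ\phi)\|\le2C_0\eta$. So the image of $q\circ\phi$ has diameter at most $C\eta$.
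\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $m=[N/8]$, and let $\alpha\in(0,1)$ satisfy $1-\alpha>16h/(N\lambda_m)$. Since $N-4m\ge N/2$, we can fix $\gamma>0$ such that
\begin{equation}\label{choice}
\nu:=\frac{8h+2\gamma}{\lambda_m}<(1-\alpha)(N-4m).
\end{equation}
Let $\mathcal D=\A-\A$. By Proposition \ref{approx}, $\mathcal D$ lies within $2\eta$ of the images of at most $\eta^{-\nu}$ polynomials $q(\xi)-\tilde q(\tilde\xi)$ on $I^{2M}$. Their derivatives are $(4m,2\eta)$-flat. Lemma \ref{sard} therefore shows that, for small $\eta$ and $r\ge\eta$,
\begin{equation}\label{cover}
\mathcal D\cap\{\|z\|\le r\}\ \text{is covered by at most }C\eta^{-\nu}(r/\eta)^{4m}\text{ balls of radius }C\eta.
\end{equation}

Next, let $E_j\ne\{0\}$ be a subspace of least dimension $d_j$ such that $\A$ lies within $2^{-j-2}$ of it. Let $\Pi_j$ be the orthoprojector onto $E_j$. The image of a polynomial of given degree in a given number of variables spans a space of bounded dimension. Applying Proposition \ref{approx} with arbitrarily large values of its parameter $m$, we obtain $\log d_j=o(j)$.

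The rest of the argument follows \cite{HK}. Let $g_1,\dots,g_N$ be independent centred Gaussian vectors in $H$ with the trace class covariance $\sum_{j\ge1}j^{-2}d_j^{-1}\Pi_j$. For fixed $a_1,\dots,a_N\in H$ and $\delta>0$, define
\[
\Phi z=\bigl((a_i+\delta g_i,z)\bigr)_{i=1}^N\in\R^N.
\]
If $z\in\mathcal D$ and $\|z\|\ge2^{-j}$, then $\|\Pi_jz\|\ge2^{-j-1}$. So each $(g_i,z)$ has standard deviation at least $2^{-j-1}j^{-1}d_j^{-1/2}$, and
\[
\mathbb P\{|\Phi z|\le t\}\le C\bigl(2^jj\sqrt{d_j}\;t\bigr)^N.
\]
Cover the set $\{z\in\mathcal D:2^{-j}\le\|z\|\le r\}$ as in \eqref{cover}, doubling the radii so that the centres belong to this set. If $\|\Phi\|\le R$, where $R\ge1$, and $|\Phi z|\le\eta$ at some point of the set, then $|\Phi z_0|\le CR\eta$ at one of the centres $z_0$. Thus
\begin{multline}\label{prob}
\mathbb P\bigl\{\|\Phi\|\le R,\ \exists z\in\mathcal D:\ 2^{-j}\le\|z\|\le r,\ |\Phi z|\le\eta\bigr\}\\
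\le C\eta^{-\nu}(r/\eta)^{4m}\bigl(2^jj\sqrt{d_j}\,R\eta\bigr)^N.
\end{multline}

First let $\eta\to0$ with $j,r,R$ fixed. As $N-4m>\nu$, the right-hand side tends to zero. Hence $\Phi$ is almost surely injective on $\A$.

Now take $r=2^{1-j}$, $R=j$ and $\eta=2^{-j/\alpha}$. Then $2^j\eta=\eta^{1-\alpha}$, and the right-hand side of \eqref{prob} equals
\[
\eta^{(1-\alpha)(N-4m)-\nu+o(1)}\qquad\text{as }j\to\infty.
\]
This is summable in $j$ by \eqref{choice}. By the Borel--Cantelli lemma, almost surely $|\Phi z|\ge(\|z\|/2)^{1/\alpha}$ for all sufficiently small $z\in\mathcal D$. Together with injectivity and the compactness of $\mathcal D$, this gives $\|z\|\le C|\Phi z|^\alpha$ on the whole of $\mathcal D$.

Finally, let $a_1,\dots,a_N$ be orthonormal. Fix a realization of the $g_i$ for which the above holds for all $\delta=1/n$, $n\in\mathbb N$. For small such $\delta$, the orthoprojector $P$ onto the span of the vectors $a_i+\delta g_i$ has rank $N$, and it tends to the orthoprojector onto the span of the $a_i$ as $\delta\to0$. Since $|\Phi z|\le\|\Phi\|\,\|Pz\|$, it satisfies \eqref{mane}.
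\end{proof}

The two bounds match for every spectrum when they are expressed in terms of the rank.

\begin{corollary}\label{rank}
Let
\[
N(\eps)=\min\{N:\alpha_N(\A)\ge1-\eps\},\qquad n(\eps)=\min\{n:n\lambda_n\ge1/\eps\}.
\]
For every $F\in C^\infty(H,H)$ there is $C$ such that $N(\eps)\le Cn(\eps)$ for small $\eps$. For the nonlinearity of Theorem \ref{main}, also $N(\eps)\ge n(\eps)/\kappa$.
\end{corollary}

\begin{proof}
For the upper bound, apply Theorem \ref{upper} with $N=8Kn(\eps)$, where $K\ge2h$ is a positive integer. For the lower bound, Theorem \ref{main} gives $\kappa N\lambda_{\kappa N}\ge1/\eps$ for $N=N(\eps)$.
\end{proof}

The next corollary concerns the range of $L$. It is in the spirit of Smith's convergence theorem for area-contracting flows \cite{Sm}.

\begin{corollary}\label{range}
If $F\in C^\infty(H,H)$ and $2L\le\lambda_1+\lambda_2$, then $h=0$. Consequently $\alpha_N(\A)=1$ for all sufficiently large $N$.
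\end{corollary}

\begin{proof}
Suppose that $h>0$. By the variational principle, $S(1)|_\A$ has an ergodic invariant measure $\mu$ of positive entropy. The operators $DS(1)(u)$ are compact, so the multiplicative ergodic theorem \cite{Ru} applies. It provides Lyapunov exponents $\chi_1\ge\chi_2\ge\cdots$, counted with multiplicity, such that for $\mu$-almost every $u$ and every $v$, the limit of $n^{-1}\log\|DS(n)(u)v\|$ exists and equals some $\chi_i$ or $-\infty$. Fact (b) gives
\[
\chi_1+\chi_2\le2L-\lambda_1-\lambda_2\le0.
\]
By Ruelle's inequality, proved in this setting by Thieullen \cite{Th}, the entropy of $\mu$ is at most the sum of the positive exponents. Hence $\chi_1>0$.

As $\mu$ is ergodic with positive entropy, it gives zero mass to the equilibria. So $X(u)=F(u)-Au$ is nonzero almost everywhere. We have $DS(n)(u)X(u)=X(S(n)u)$. By Poincar\'e recurrence, for almost every $u$ the norm of this vector returns infinitely often to a compact subset of $(0,\infty)$. Thus zero is a Lyapunov exponent, and $\chi_1+\chi_2\ge\chi_1>0$. This is a contradiction. The last assertion follows from Theorem \ref{upper}.
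\end{proof}

\section{Concluding remarks and open problems}

\begin{remark}
The conclusion of Theorem \ref{main} is impossible if $2L<L_0$, because an inertial manifold then exists. By Corollary \ref{range}, it is also impossible if $2L\le\lambda_1+\lambda_2$. For example, when $\lambda_n=n$ it holds for $L>2$ and fails for $L\le3/2$, although the spectral gap condition is violated for all $L\ge1/2$. If $\lambda_1=\lambda_2$, the range in \eqref{hyp} is therefore exact, apart from the borderline case $2L=L_0$. If $\lambda_1<\lambda_2$, we do not decide what happens for $(\lambda_1+\lambda_2)/2<L\le\lambda_2$. We have not tried to optimize the constants $\kappa$, $8$ and $16$.
\end{remark}

\begin{remark}
Theorem \ref{upper} applies to every smooth equation \eqref{eq} with zero entropy, and gives all H\"older exponents below one in a fixed dimension. It does not assert that a Lipschitz or log-Lipschitz inverse exists in that case. Positive entropy is thus necessary for a loss of power type, but it is not sufficient, since a horseshoe may lie in an inertial manifold.
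\end{remark}

\begin{remark}
Our counterexamples are abstract and use cut-off functions. It would be interesting to obtain a loss of power type for analytic nonlinearities, or for a concrete PDE such as the systems of \cite{KZ}. The question from \cite[Remark 5.2]{EKZ}, whether the dynamics on $\A$ is always topologically conjugate to a smooth finite-dimensional one, is not answered here, because the obstruction in Theorem \ref{main} is metric.
\end{remark}

\end{document}
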